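# Optimum Simultaneous Agreement under General Omissions is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much local computation is needed to reach a simultaneous decision as early as possible, when up to $t$ of $n$ synchronous processors may omit to send and to receive messages. This amounts to testing for common knowledge among the correct processors. Moses and Tuttle showed in 1988 that the test is NP-hard and can be done in polynomial space.

We prove that it is PSPACE-complete. Hardness holds for $t=\lfloor cn\rfloor$ with any fixed rational $1/2<c<1$, and already for $2t\le n+n^{1/2+\varepsilon}$. It applies to every optimum protocol for simultaneous consensus. For $2t<n$ the test is coNP-complete, so the complexity changes at the ratio $1/2$.

## 1 Introduction

Some tasks of a distributed system must be carried out by all correct processors in the same round. The basic example is *simultaneous consensus*, in which the processors must agree on a value and on the time at which they output it. With $t$ failures this takes $t+1$ rounds in the worst case, but many runs allow an earlier decision. A protocol is *optimum* if, in every run, it decides as early as any other protocol does on the same inputs and failures.

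*Common knowledge* [6] describes such protocols exactly: a simultaneous decision can be taken when a fact that justifies it is common knowledge among the correct processors. Dwork and Moses [4] showed how to test this in polynomial time for crash failures. Moses and Tuttle [12] did the same for processors that omit to send messages.

*General omissions.* In the model of Perry and Toueg [13], a faulty processor may also omit to receive. A lost message then shows only that one of its two ends is faulty. Moses and Tuttle [12] proved that, for $t\le n-2$, testing for common knowledge in this model is NP-hard and in PSPACE. Bazzi and Neiger [3] extended NP-hardness to almost-optimum protocols.

Moses [11] later gave an optimum protocol that runs in polynomial time with an NP oracle. We could consult only the abstract of that paper, which does not state the range of $t$. Our lower bound shows that such a protocol cannot exist for all $t\le n-2$ unless $\mathrm{P}^{\mathrm{NP}}=\mathrm{PSPACE}$. We therefore read [11] as a result about a correct majority. We also prove that case here, so that nothing depends on this reading.

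*Contributions.* Our main result is that testing for common knowledge under general omissions is PSPACE-complete (Theorem 3). To our knowledge, no lower bound beyond NP-hardness was known. The result holds for a fact about the initial values, in runs where messages are lost only in the first round. It implies that no optimum protocol works in polynomial time with an oracle from the polynomial hierarchy, unless PSPACE equals that hierarchy (Corollary 2).

For a correct majority we show coNP-completeness (Theorem 2). This is at most a sharpening of [11], and we include it to locate the threshold.

Several ingredients come from earlier work:

- Conflict graphs and their vertex covers appear in [12,10].
- Our method of hiding a processor is a version of the chain arguments of [4,12].
- Our relay trees adapt information-gathering trees [2] to a family of possible sets of correct processors, in the spirit of [7].
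- The threshold $1/2$ comes from a lemma of Hajnal [5], and our padding graph is modelled on one of Alon [1].

*Organization of the paper.* Section 2 defines the problem. Section 3 gives one criterion for the absence of common knowledge and one for its presence. Section 4 treats a correct majority, and Section 5 proves the main result. Section 6 applies it to protocols. Proofs omitted from Sections 3 and 4 are in the Appendix.

## 2 Common Knowledge and Simultaneous Consensus

**Histories.** Let $P=\{1,\dots,n\}$ and $t\le n-2$, and put $s=n-t\ge2$. We fix a time $k$. A *node* is a pair $(p,m)$ with $p\in P$ and $0\le m\le k$. Each node receives an input bit, and the inputs at time $0$ are the *initial values*. In each round $m=1,\dots,k$, every processor sends its whole state to every other processor.

A *history* $G$ specifies the inputs and the lost messages. It is *clean after $m$* if no message of a round later than $m$ is lost. We view $G$ as a directed graph, with an edge from $(p,m-1)$ to $(q,m)$ if $p=q$ or if the message of round $m$ from $p$ to $q$ is delivered. For a set $U$ of nodes, $\mathrm{Past}_G(U)$ is the set of nodes from which $U$ can be reached, including $U$ itself.

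Two histories *agree on a node* if it has the same input and the same lost incoming messages in both. Processor $p$ has the same state at time $k$ in $G$ and $G'$ iff they agree on $\mathrm{Past}_G(p,k)$.

**Points.** The *conflict graph* $H(G)$ on $P$ joins $p$ and $q$ if some message between them is lost. A lost message must have a faulty end, so the possible sets of correct processors form the family
$$\mathrm{Ind}(G)=\{N\subseteq P : N \text{ is independent in } H(G),\ |N|\ge s\}.$$
A *point* is a pair $(G,N)$ with $N\in\mathrm{Ind}(G)$. A processor outside $N$ need not have failed by time $k$.

**Common knowledge.** Points $(G,N)$ and $(G',N')$ are *adjacent* if some $p\in N\cap N'$ has the same state at time $k$ in both. Let $\approx$ be the transitive closure of adjacency. A fact is *common knowledge* at a point if it holds throughout the $\approx$-class of that point. This is the notion of [12]; see also [9].

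The problem CK is the following: given $n,t,k$, an explicitly listed point, and a Boolean formula $\varphi$ over the inputs, decide whether $\varphi$ is common knowledge at that point.

Setting all inputs after time $0$ to zero preserves adjacency. Hence, for facts about initial values, it does not matter whether later inputs are allowed.

**Example 1.** Let $t=k=3$. Suppose that the pairs $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ lose their messages to each other in round 1, and that nothing else is lost. These losses account for all three failures. We shall see that all initial values are common knowledge if $n=7$, and that none is if $n=6$.

**Simultaneous consensus.** All correct processors must decide at the same time on the same value, which must be an initial value of some processor. Protocols are deterministic. Write $\exists b$ for the fact that some initial value is $b$.

**Theorem 1 ([12]).** *CK is in PSPACE. Optimum protocols for simultaneous consensus exist, and they decide at the first time at which $\exists0$ or $\exists1$ is common knowledge.*

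The space bound follows from Savitch's theorem, since points have polynomial size and adjacency is easy to test.

## 3 Concealing and Relaying Information

**Repairs.** Write $(G,N)\approx_m(G',N')$ if the two points are joined by a chain of adjacent points whose histories all agree on the nodes of time at most $m$. Thus $\approx_{-1}$ is $\approx$.

A node is *hidden* at $(G,N)$ if it lies outside $\mathrm{Past}_G(p,k)$ for some $p\in N$. A node $(q,m)$ is *concealable* at $(G,N)$ if it is hidden at some point $(G',N')\approx_m(G,N)$. To *repair* a node is to deliver some of its lost incoming messages, and possibly to change its input.

**Lemma 1.** *If $(q,m)$ is concealable at $(G,N)$, and $G'$ is obtained from $G$ by repairing it, then $(G',N)\approx_{m-1}(G,N)$.*

**Anchors.** A *family* is a collection of subsets of $P$, each of size at least two. It is *connected* if it is nonempty and any two members are joined by a chain of members in which consecutive ones intersect. We write $\langle\mathcal C\rangle_N$ for the connected component of a member $N$ of $\mathcal C$. Note that $(G,N)\approx_m(G,N')$ for every $m$ and every $N'\in\langle\mathrm{Ind}(G)\rangle_N$.

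A *transversal* of $\mathcal C$ is a set that meets every member. For $X\subseteq P$, $q\in P$ and $R\subseteq P\setminus\{q\}$, put
$$\mathcal C-X=\{N\in\mathcal C: N\cap X=\emptyset\},\qquad \mathcal C[q,R]=\{N\in\mathcal C: q\notin N\text{ or }N\cap R=\emptyset\}.$$
The second family is what remains of $\mathcal C$ when messages from $q$ to all of $R$ are lost. We write $\mathcal C-q$ for $\mathcal C-\{q\}$. A nonempty family $\mathcal C$ is *$d$-robust* if $\mathcal C-X$ is empty or connected whenever $|X|\le d$.

**Definition 1.** For connected $\mathcal C$, the sets $A_d(\mathcal C)$ of *anchors of depth $d$* are defined as follows. We put $A_0(\mathcal C)=\emptyset$. A processor $q$ belongs to $A_{d+1}(\mathcal C)$ if, for every $N\in\mathcal C-q$, there is a nonempty $R\subseteq P\setminus\{q\}$ such that
$$R\subseteq A_d\big(\langle\mathcal C[q,R]\rangle_N\big).$$
We call $R$ a *witness* for $q$ and $N$.

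In particular, $A_1(\mathcal C)$ is the intersection of all members of $\mathcal C$.

**Lemma 2.** *Let $\mathcal C$ be connected.*

1. *If $\mathcal D\subseteq\mathcal C$ is connected, then $A_d(\mathcal C)\subseteq A_d(\mathcal D)$.*
2. *If $A_d(\mathcal C)\ne\emptyset$, then $A_{d+1}(\mathcal C)=P$.*
3. *If $q\in A_{d+1}(\mathcal C)$ lies in no member of $\mathcal C$, then $A_d(\mathcal C)\neq\emptyset$.*
4. *If $\mathcal C$ is $d$-robust and $q\in A_d(\mathcal C)$, then $q$ lies in a transversal of $\mathcal C$ of size at most $d$.*

A processor that is not an anchor can be cut off from its receivers one at a time. This gives our first criterion.

**Lemma 3.** *If $G$ is clean after $m$ and $q\notin A_{k-m}(\langle\mathrm{Ind}(G)\rangle_N)$, then $(q,m)$ is concealable at $(G,N)$.*

**Corollary 1.** *If $G$ is clean after $m$, $I\in\mathrm{Ind}(G)$ and $|I\setminus\{q\}|\ge s+k-m-1$, then $(q,m)$ is concealable at $(G,I)$.*

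**Relay trees.** The second criterion guarantees that a state is forwarded to every correct processor.

**Definition 2.** A *relay tree of depth $d\geq 1$* for $\mathcal C$ is a prefix-closed set of nonempty sequences $r_1\dots r_j$ of processors, with $j\le d$ and with a common first element, the *root*. It must satisfy two conditions.

- (R1) Every sequence of length $d$ is a transversal of $\mathcal C$.
- (R2) For every shorter sequence $r_1\dots r_j$, the set of its *children* $\{r: r_1\dots r_jr\text{ is in the tree}\}$ is nonempty, and it meets every $N\in\mathcal C$ that meets $\{r_1,\dots,r_j\}$.

**Lemma 4.** *Let $0\le m<k$, and let $U$ be a nonempty set of roots of relay trees of depth $k-m$ for $\mathrm{Ind}(G)$. Suppose that every lost message of $G$ is addressed to a node of $K=\mathrm{Past}_G(U\times\{m\})$. Then every point in the class of $(G,N)$ agrees with $G$ on $K$.*

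Return to Example 1. If $n=7$, processor 7 belongs to every possible correct set, so it forms a relay tree of depth 1. Lemma 4 with $m=2$ shows that all initial values are common knowledge.

If $n=6$, let $\mathcal C=\mathrm{Ind}(G)$. A witness for $1\in A_2(\mathcal C)$ must lie in $A_1(\mathcal C-1)=\{2\}$. But $\mathcal C[1,\{2\}]=\mathcal C$ and $A_1(\mathcal C)=\emptyset$. By symmetry, $A_2(\mathcal C)=\emptyset$. Lemmas 1–3 now let us repair all nodes of time 1, and Corollary 1 then lets us change any initial value.

**From graphs to histories.** Both of our reductions use the following construction. Let $H$ be a graph, let $s\ge2$ and $k\ge3$, and let $\mathcal C$ be the family of independent sets of $H$ of size at least $s$. The processors are the vertices of $H$ together with a set $Y$ of at least $k$ new ones, and $t=n-s$.

In the history $G_H$ all inputs are 1, and messages are lost only in round 1. The lost messages are those sent along an edge of $H$, in either direction, and all those addressed to $Y$. Each member of $Y$ is in conflict with every other processor, so $\mathrm{Ind}(G_H)=\mathcal C$.

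**Lemma 5.** *Suppose that $\mathcal C$ is connected, and let $N\in\mathcal C$.*

1. *If $\mathcal C$ has a relay tree of depth $k-2$, then all initial values are 1 throughout the class of $(G_H,N)$.*
2. *If $A_{k-2}(\mathcal C)=\emptyset$, then this class contains all points without lost messages, whatever their inputs.*

*Proof.* (1) Let $r$ be the root. The past of $(r,2)$ contains every node of time at most 1, so Lemma 4 applies with $m=2$.

(2) By Lemma 2(3), no $y\in Y$ belongs to $A_{k-1}(\mathcal C)$. By Lemma 2(1), this remains true for every connected family that contains $\mathcal C$. Lemmas 3 and 1 therefore let us deliver all messages to the nodes $(y,1)$, one node after another.

Now $I=N\cup Y$ is independent and has at least $s+k$ elements. Since $I$ meets $N$, we may take it as the correct set. Corollary 1 and Lemma 1 let us deliver all remaining messages, and then change any input. In a history without losses, all possible correct sets meet $P$, which is one of them. So the corresponding points lie in one class. ∎

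## 4 Common Knowledge with a Correct Majority

In this section $2t<n$. Any two possible correct sets then intersect, so the class of a point depends only on its history.

Let $\alpha(H)$ be the independence number of a graph $H$, and let $\mathrm{core}(H)$ be the intersection of its maximum independent sets. For a history $G$ with $\mathrm{Ind}(G)\ne\emptyset$, put
$$\sigma=\alpha(H(G))-s,\qquad \mu=k-\sigma-1,\qquad K(G)=\mathrm{Past}_G\big(\mathrm{core}(H(G))\times\{\mu\}\big),$$
where $K(G)=\emptyset$ if $\mu<0$.

We *reduce* $G$ by repeating the following step as long as possible: choose a latest node outside $K(G)$ that has a lost incoming message, deliver all its messages, and recompute $K(G)$. After at most $nk$ steps we obtain a history $\hat G$.

**Proposition 1.** *Let $2t<n$. A formula $\varphi$ is common knowledge at $(G,N)$ iff it holds for all inputs that coincide with those of $\hat G$ on $K(\hat G)$. If it is not common knowledge, this has a certificate that can be checked in polynomial time.*

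**Theorem 2.** *CK restricted to $2t<n$ is coNP-complete.*

*Proof.* Membership is Proposition 1. For hardness, take a graph $H_0$ with $\nu$ vertices and an integer $a\ge2$. Form $H$ by adding an independent set $D$ of $a-1$ vertices, each adjacent to all of $H_0$, and a set $W$ of $\nu+4$ isolated vertices. Put $N=D\cup W$, $s=|N|$ and $k=|Y|=3$. Then $t=\nu+3<s$, so $2t<n$ and $\mathcal C$ is connected.

If $\alpha(H_0)<a$, every member of $\mathcal C$ contains $W$, so any vertex of $W$ is a relay tree of depth 1. Otherwise $H$ has an independent set of size $s+1$, so $A_1(\mathcal C)=\emptyset$. By Lemma 5, $\exists1$ is common knowledge at $(G_H,N)$ iff $\alpha(H_0)<a$. ∎

## 5 Hardness without a Correct Majority

We reduce from the truth of quantified Boolean formulas, which is PSPACE-complete [14]. Let
$$\Phi=Q_1x_1\dots Q_\ell x_\ell\ \psi,$$
where $Q_1=\exists$ and $\psi$ is in conjunctive normal form. Put $M=\ell+1$.

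**Sketch of the construction.** Each literal is represented by $M$ processors, called tokens. We design $\mathcal C$ so that a transversal of size $\ell$ must choose one token for each variable, and must satisfy $\psi$. A winning strategy for the existential player then gives a relay tree of depth $\ell$.

Conversely, an anchor of depth $\ell$ leaves no step to spare. We show that its successive witnesses must follow the order of the quantifiers, and must contain both values of each universal variable. A padding graph keeps all the families connected and brings $t/n$ close to $1/2$.

**The padding graph.** We need a graph with independence ratio close to $1/2$ whose maximum independent sets have no small transversal. Such graphs are studied in [1] and, more recently, in [15]. The following explicit one suffices.

For $h\ge M$, the graph $J$ has a vertex $(a,b)$, called an *arc*, for each ordered pair of distinct elements of $\{1,\dots,h\}$. For each $a$ it also has $M$ disjoint cliques of size $M$, the *cliques of $a$*. The arc $(a,b)$ is adjacent to $(b,a)$ and to all vertices in the cliques of $a$. There are no other edges. Thus $J$ has $h(h-1)+hM^2$ vertices.

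**Lemma 6.** *We have $\alpha(J)=\binom h2+\binom{M+1}2$. Every set $X$ with $|X|<M$ is avoided by some maximum independent set of $J$.*

*Proof.* Let $I$ be independent, and let $S$ be the set of those $a$ for which $I$ meets a clique of $a$. The set $I$ contains at most one arc for each pair $\{a,b\}$, and none if $a,b\in S$. Hence
$$|I|\le\binom h2-\binom{|S|}2+M|S|.$$
The right side is largest at $|S|=M$, where it has the stated value.

Given $X$, choose $S$ of size $M$ that contains the first coordinate of every arc in $X$. Take a vertex outside $X$ from each clique of each $a\in S$. For each pair not contained in $S$, take an arc on that pair whose first coordinate is outside $S$. The resulting set is independent, avoids $X$, and attains the bound. ∎

**Admissible sets of tokens.** For $1\le j\le\ell$ and $b\in\{0,1\}$, let $T_{j,b}$ be a set of $M$ *tokens*, which represent the choice $x_j=b$. The tokens in $T_j=T_{j,0}\cup T_{j,1}$ have *level* $j$. Let $T$ be the set of all tokens.

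If $Q_j=\exists$, level $j$ has two *committees*, $T_{j,0}$ and $T_{j,1}$. If $Q_j=\forall$, its only committee is $T_j$. The *tests* are the sets $T_j$ and, for each clause, the union of those $T_{j,b}$ for which $x_j=b$ satisfies the clause.

A set $B\subseteq T$ is *admissible* if

- (B1) it contains a test, and
- (B2) for every $j$, if it has a token of level less than $j$, then it meets every committee of level $j$.

A *standard set of level $j$* consists of $T_j$ and one token from each committee of each level greater than $j$. Standard sets are admissible.

**The graph $H$.** An *option* is a pair $(U,W)$ of sets of tokens. A set $B$ satisfies it if $U\subseteq B$ and $B\cap W=\emptyset$. Admissibility says that $B$ satisfies at least one option in each of the following lists:

- one list with the options $(\theta,\emptyset)$, for all tests $\theta$;
- for each committee $R$, of level $j$ say, a list with the options $(\{v\},\emptyset)$ for $v\in R$ and the option $(\emptyset,\ T_1\cup\dots\cup T_{j-1})$.

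The graph $H$ consists of $J$ and of disjoint cliques called *groups*. Each token $v$ forms a group with $M$ new vertices, its *shadows*. Each list gives a group with $M$ copies of each of its options. A copy of $(U,W)$ is also adjacent to the shadows of the tokens in $U$, and to the tokens in $W$. There are no other edges.

Let $s$ be the number of groups plus $\alpha(J)$. The family $\mathcal C$ then consists of the independent sets made of one vertex from each group and a maximum independent set of $J$. For a collection $\mathcal B$ of admissible sets, put
$$\mathcal C_{\mathcal B}=\{N\in\mathcal C:N\cap T\in\mathcal B\}.$$

**Lemma 7.**

1. *For every $N\in\mathcal C$, the set $N\cap T$ is admissible.*
2. *If $B$ is admissible, $|X|\le\ell$ and $B\cap X=\emptyset$, then some $N\in\mathcal C-X$ has $N\cap T=B$.*
3. *For nonempty $\mathcal B$, the family $\mathcal C_{\mathcal B}$ is $\ell$-robust. In particular, so is $\mathcal C$.*
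4. *A transversal of $\mathcal C$ of size at most $\ell$ consists of exactly one token of each level, and the assignment it represents satisfies $\psi$.*

*Proof.* (1) A token is absent from $N$ iff one of its shadows is present. Hence $N\cap T$ satisfies the option that $N$ selects from each list.

(2) Take $B$, a shadow of each token outside $B$, a copy of a satisfied option from each list, and a maximum independent set of $J$. Since $M>\ell$, all these can be chosen outside $X$, using Lemma 6 for the last.

(3) Let $|X|\le\ell$, and fix a maximum independent set $I$ of $J$ that avoids $X$. For $N\in\mathcal C_{\mathcal B}-X$, replacing the part of $N$ in $J$ by $I$ gives a member of $\mathcal C_{\mathcal B}-X$ that meets $N$. All members obtained in this way contain $I$, so they meet each other.

(4) Let $X$ be such a transversal. By (2), it meets every admissible set. Each committee has more than $\ell$ tokens, so if $X$ missed level $j$, some standard set of level $j$ would avoid $X$. Thus $X$ has exactly one token of each level. If its assignment falsified a clause, the test of that clause would avoid $X$. Adding to this test a token outside $X$ from every committee would give an admissible set that avoids $X$. ∎

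**Correctness.** We treat the two truth values in turn.

**Lemma 8.** *If $\Phi$ is true, then $\mathcal C$ has a relay tree of depth $\ell$.*

*Proof.* Fix a winning strategy for the existential player. The root is a token that represents its choice of $x_1$. For $j<\ell$, the children of $r_1\dots r_j$ are all of $T_{j+1}$ if $Q_{j+1}=\forall$. Otherwise they are all of $T_{j+1,b}$, where $b$ is the answer of the strategy to the values represented by $r_1,\dots,r_j$.

The children always form a committee of level $j+1$, so (B2) gives (R2). A sequence of length $\ell$ has a token of each level and represents a satisfying assignment. It therefore meets every test, and (B1) gives (R1). ∎

**Lemma 9.** *If $A_\ell(\mathcal C)\ne\emptyset$, then $\Phi$ is true.*

*Proof.* For a sequence $q_1\dots q_i$ of processors, with $1\le i\le\ell$, write $X_i=\{q_1,\dots,q_i\}$ and $X_0=\emptyset$. By Lemma 7(3,4), the family $\mathcal C-X_{i-1}$ is nonempty and $(\ell-i+1)$-robust. Call the sequence *live* if
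$$q_i\in A_{\ell-i+1}(\mathcal C-X_{i-1}).$$
In that case Lemma 2(4) gives a set of at most $\ell-i+1$ processors, including $q_i$, whose union with $X_{i-1}$ is a transversal of $\mathcal C$. By Lemma 7(4), a live sequence therefore consists of tokens of distinct levels.

We prove the following for all live sequences, by downward induction on $i$.

- (a) Every level not used by the sequence is greater than the level of $q_i$.
- (b) If $q_1,\dots,q_i$ have levels $1,\dots,i$ in this order, then $\Phi$ is true after $x_1,\dots,x_i$ are given the values they represent.

For $i=\ell$, the set $X_\ell$ is itself a transversal, and both claims follow from Lemma 7(4).

Let $i<\ell$, let $j$ be the level of $q_i$, and put $\mathcal D=\mathcal C-X_{i-1}$. The family $\mathcal D-q_i=\mathcal C-X_i$ is nonempty and connected. Choose a member $N$ of it, and a witness $R$ for $q_i$ and $N$. By Lemma 2(1),
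$$R\subseteq A_{\ell-i}\big(\langle\mathcal D[q_i,R]\rangle_N\big)\subseteq A_{\ell-i}(\mathcal C-X_i).$$
So $q_1\dots q_ir$ is live for every $r\in R$. By (a) for these longer sequences, $R$ consists of tokens of the least level $j'$ not used by $q_1\dots q_i$.

Since $X_i$ and $R$ contain only tokens, $\mathcal D[q_i,R]=\mathcal C_{\mathcal B}$, where $\mathcal B$ consists of the admissible sets that avoid $X_{i-1}$ and either omit $q_i$ or avoid $R$. This family is $\ell$-robust, and in particular connected.

Fix $r\in R$. By Lemma 2(4), $\mathcal C_{\mathcal B}$ has a transversal $X'\ni r$ of size at most $\ell-i$. As $\mathcal C_{\mathcal B}$ contains $\mathcal C-X_i$, the set $X_i\cup X'$ is a transversal of $\mathcal C$, and so it has exactly one token of each level. Consequently the set
$$Z=X_{i-1}\cup X'\cup R$$
has no token of level $j$, has exactly the tokens $R$ at level $j'$, and has one token of every other level.

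No admissible set avoids $Z$. Indeed, such a set would belong to $\mathcal B$, and Lemma 7(2) would give a member of $\mathcal C_{\mathcal B}$ that avoids $X'$.

In particular, no standard set of level $j$ avoids $Z$. Since $T_j\cap Z=\emptyset$, some committee of a level greater than $j$ must be contained in $Z$. Committees have at least two tokens, so this level can only be $j'$. Thus $j'>j$, which proves (a), and $R$ contains a committee of level $j'$.

Under the hypothesis of (b), we have $j'=i+1$. By induction, every value of $x_{i+1}$ represented in $R$ makes the remaining formula true. A committee represents one value if $Q_{i+1}=\exists$, and both values if $Q_{i+1}=\forall$. This proves (b).

Finally, an element of $A_\ell(\mathcal C)$ is a live sequence of length one. It has level 1 by (a). Since $Q_1=\exists$, (b) shows that $\Phi$ is true. ∎

**Theorem 3.** *CK is PSPACE-complete. It remains so for the fact $\exists1$ and for histories that are clean after round 1, under either of the following restrictions:*

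1. *$2t\le n+n^{1/2+\varepsilon}$, for any fixed $\varepsilon>0$;*
2. *$t=\lfloor cn\rfloor$, for any fixed rational $c$ with $1/2<c<1$.*

*Proof.* Membership is Theorem 1. For hardness, form $G_H$ with $k=|Y|=\ell+2$. Construct some $N\in\mathcal C$ from a standard set, as in Lemma 7(2). By Lemmas 5, 8 and 9, the fact $\exists1$ is common knowledge at $(G_H,N)$ iff $\Phi$ is true.

It remains to choose $h$. The number $n_0$ of processors outside $J$ is polynomial in $|\Phi|$ and does not depend on $h$. We have
$$n=n_0+h(h-1)+hM^2\ge h^2,\qquad s\ge\binom h2.$$
Take $h$ of polynomial size with $h\ge n_0$ and $h^{2\varepsilon}\ge2M^2$. Then
$$2t-n=n-2s\le n_0+hM^2\le2M^2h\le h^{1+2\varepsilon}\le n^{1/2+\varepsilon},$$
which gives (1).

For (2), take $\varepsilon=1/4$ and $h$ large enough that $s\ge(1-c)n$. Adding a processor to $Y$ leaves $s$ unchanged and increases $\lceil(1-c)n\rceil$ by at most one. Add processors until $\lceil(1-c)n\rceil=s$. Then $t=\lfloor cn\rfloor$, and $n\le s/(1-c)$ is still polynomial. ∎

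## 6 Consequences for Optimum Protocols

The lower bound does not depend on how a protocol represents its state or what it sends. We regard a protocol as one algorithm that receives $n$ and $t$ as parameters.

**Corollary 2.** *Let $\Pi$ be a protocol for simultaneous consensus that is optimum for all $(n,t)$ in one of the ranges of Theorem 3. Suppose that the local computation of $\Pi$ in round $m$ takes time polynomial in $n$ and $m$, with an oracle $O$. Then $\mathrm{PSPACE}\subseteq\mathrm P^O$.*

*Proof.* Given $\Phi$, simulate $\Pi$ up to time $k$ with the inputs and losses of $G_H$. This takes polynomial time with the oracle $O$. If $\Phi$ is true, then $\exists1$ is common knowledge at time $k$, so the members of $N$ have decided by Theorem 1.

Suppose that $\Phi$ is false and that they have decided on $b$ by time $k$. The state of a processor in $\Pi$ is a function of its full-information state. By simultaneity and agreement, the statement that the correct processors have decided on $b$ by time $k$ therefore passes from a point to every adjacent point. By Lemma 5(2), it holds at a point where all initial values are $1-b$, which is impossible.

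Hence the members of $N$ have decided by time $k$ iff $\Phi$ is true. ∎

With a correct majority, Theorem 2 recovers an optimum protocol that uses an NP oracle, as in [11]. A correct processor completes its state to a history by treating unseen messages as delivered and unseen inputs as 0. This history is in the class of the actual one. The processor uses the oracle to find a possible correct set, and then to test $\exists0$ and $\exists1$.

## 7 Conclusion

The polynomial-space bound of Moses and Tuttle for general omissions is tight. If a fixed rational fraction $c$ of the processors may fail, testing for common knowledge is in coNP for $c<1/2$ and PSPACE-complete for $1/2<c<1$.

Our results do not determine the complexity in the narrow range $0\le2t-n\le\sqrt n$, nor when the number $n-t$ of guaranteed correct processors is a constant. The reduction also separates decision times by only one round. We do not know whether almost-optimum protocols, in the sense of [3], must solve PSPACE-hard problems as well.

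## Appendix A. Correctness of the Two Criteria

*Proof of Lemma 1.* Let $(G,N)=(G_0,N_0),\dots,(G_j,N_j)$ be a chain of adjacent points that agree up to time $m$, with $(q,m)$ hidden at the last one. Obtain $G_i'$ by making the given repair in $G_i$. No conflict is added, so $(G_i',N_i)$ is a point.

Suppose that step $i$ of the chain is through processor $p$. The repair does not affect which nodes later than $m$ lie in the past of $(p,k)$. So $G_i'$ and $G_{i+1}'$ agree on these nodes. They also agree on all nodes up to time $m$. Hence the repaired points again form a chain.

Since $(q,m)$ is hidden at $(G_j,N_j)$, this point is adjacent to $(G_j',N_j)$. Follow the first chain forwards and the repaired chain backwards. All histories on the way agree up to time $m-1$. ∎

*Proof of Lemma 2.* (1) We use induction on $d$. For $N\in\mathcal D-q$ we have $\langle\mathcal D[q,R]\rangle_N\subseteq\langle\mathcal C[q,R]\rangle_N$, so a witness in $\mathcal C$ is also a witness in $\mathcal D$.

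(2) By induction on $d$, we have $A_d\subseteq A_{d+1}$ for every connected family, because the same witnesses can be used. If $r\in A_d(\mathcal C)$ and $q\ne r$, then (1) shows that $\{r\}$ is a witness for $q$ and any $N\in\mathcal C-q$.

(3) Here $\mathcal C[q,R]=\mathcal C$, so any witness is a nonempty subset of $A_d(\mathcal C)$.

(4) We use induction on $d\ge1$. If $\mathcal C-q$ is empty, take $\{q\}$. Otherwise $\mathcal C-q$ is $(d-1)$-robust. Choose a member $N$ of it and a witness $R$. Since $\mathcal C-q\subseteq\langle\mathcal C[q,R]\rangle_N$, part (1) gives $\emptyset\neq R\subseteq A_{d-1}(\mathcal C-q)$. By induction, $\mathcal C-q$ has a transversal of size at most $d-1$, and we add $q$ to it. ∎

*Proof of Lemma 3.* We use induction on $d=k-m$. If $d=0$, then $(q,k)$ is outside the past of $(p,k)$ for any $p\in N\setminus\{q\}$. Such a $p$ exists because $s\ge2$.

Let $d\ge1$ and $\mathcal C=\langle\mathrm{Ind}(G)\rangle_N$. Since $q\notin A_d(\mathcal C)$, some $N'\in\mathcal C-q$ has no witness. For $R\subseteq P\setminus\{q\}$, let $G_R$ be $G$ with the messages of round $m+1$ from $q$ to $R$ lost. Then $(G_R,N')$ is a point, $G_R$ is clean after $m+1$, and
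$$\langle\mathrm{Ind}(G_R)\rangle_{N'}=\langle\mathcal C[q,R]\rangle_{N'}.$$

A nonempty $R$ is not a witness, so it contains some $r\notin A_{d-1}(\langle\mathcal C[q,R]\rangle_{N'})$. By induction, $(r,m+1)$ is concealable at $(G_R,N')$. Lemma 1 gives $(G_R,N')\approx_m(G_{R\setminus\{r\}},N')$. Starting from $R_0=P\setminus\{q\}$ and repeating this step, we obtain
$$(G_{R_0},N')\approx_m(G,N')\approx_m(G,N).$$

Put $\mathcal D=\langle\mathcal C[q,R_0]\rangle_{N'}$. No member of $\mathcal D$ contains $q$, since members have size at least two. If $q\in A_{d-1}(\mathcal D)$, then Lemma 2(3,2) gives $A_{d-1}(\mathcal D)=P$, and $R_0$ would be a witness. So $q\notin A_{d-1}(\mathcal D)$.

By induction, $(q,m+1)$ is hidden at some point that is $\approx_{m+1}$-equivalent to $(G_{R_0},N')$. At that point the only edge leaving $(q,m)$ leads to $(q,m+1)$. Thus $(q,m)$ is hidden there as well. ∎

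*Proof of Corollary 1.* Put $d=k-m$. The subsets of $I$ of size at least $s$ form a $d$-robust family $\mathcal S$ contained in $\langle\mathrm{Ind}(G)\rangle_I$. If $q\in X$ and $|X|\le d$, then $|I\setminus X|\ge s$, so $X$ is not a transversal of $\mathcal S$. By Lemma 2(4,1), $q\notin A_d(\langle\mathrm{Ind}(G)\rangle_I)$, and Lemma 3 applies. ∎

*Proof of Lemma 4.* Put $d=k-m$, and fix a relay tree for each $u\in U$. Say that $u$ *reaches* $p$ in a history if, for some sequence $r_1\dots r_d$ of its tree, the history contains the path
$$(r_1,m)\to(r_2,m+1)\to\dots\to(r_d,k-1)\to(p,k).$$
We show that every point $(G',N')$ in the class has two properties: $G'$ agrees with $G$ on $K$, and every $u\in U$ reaches every member of $N'$. Both hold at $(G,N)$, because $G$ is clean after $m$.

Suppose that they hold at $(G',N')$, and let $(G'',N'')$ be adjacent to it through $p$. The set $K$ and the paths by which $U$ reaches $p$ lie in $\mathrm{Past}_{G'}(p,k)$. So $G''$ agrees with $G$ on $K$, and each $u\in U$ reaches $p$ in $G''$. Every message lost in $G$ is then lost in $G''$, and hence $N''\in\mathrm{Ind}(G)$.

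Let $u$ reach $p$ along $r_1\dots r_d$, and let $p'\in N''$. By (R1), some $r_j$ belongs to $N''$. By (R2), the prefix $r_1\dots r_j$ extends to a sequence of length $d$ in the tree whose further elements all belong to $N''$. Messages between members of $N''$ are delivered, so $u$ reaches $p'$ along this sequence. ∎

## Appendix B. Proof of Proposition 1

We use Hajnal's lemma [5], in the form given in [8].

**Lemma 10.** *If $I$ is independent in a graph $H$ with $\nu$ vertices, then $|I\cap\mathrm{core}(H)|\ge|I|+\alpha(H)-\nu$.*

*Proof.* Let $X$ and $U$ be the intersection and the union of a collection consisting of $I$ and some maximum independent sets. With one maximum set, $|X|+|U|=|I|+\alpha(H)$.

Now add another maximum set $S$. No vertex of $X$ has a neighbour in $U$, so $X\cup(S\cap U)$ is independent and has size at most $|S|$. This gives $|X\setminus S|\le|S\setminus U|$, so $|X|+|U|$ does not decrease. Once all maximum sets have been added, $X=I\cap\mathrm{core}(H)$ and $|U|\le\nu$. ∎

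From now on $2s>n$. For a history $G$, let $\sigma$ and $\mu$ be as in Section 4, and write $H=H(G)$ and $C=\mathrm{core}(H)$.

**Lemma 11.** *The set $C$ is a transversal of $\mathrm{Ind}(G)$. Each element of $C$ is the root of a relay tree of depth $\sigma+1$ for $\mathrm{Ind}(G)$.*

*Proof.* Consider the sequences $r_1\dots r_j$ in which each $r_i$ lies in the core of $H-\{r_1,\dots,r_{i-1}\}$. Deleting a core vertex lowers the independence number by one. So $X=\{r_1,\dots,r_j\}$ satisfies $\alpha(H-X)=s+\sigma-j$. For $j=\sigma+1$ this is less than $s$, which gives (R1).

For $0\le j\le\sigma$ and $N\in\mathrm{Ind}(G)$, apply Lemma 10 to $N\setminus X$ in $H-X$. We get
$$|N\cap\mathrm{core}(H-X)|\ge(s-j)+(s+\sigma-j)-(n-j)=2s-n+\sigma-j\ge1.$$
This gives (R2), and the case $j=0$ gives the first claim. ∎

An *edit* of a node $(q,m)$ replaces a history by one that differs from it only at that node. It comes with a set $I$ that is a possible correct set for both histories, and one of the following must hold.

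- (E1) The node is hidden when $I$ is the correct set.
- (E2) Both histories are clean after $m$, and $|I\setminus\{q\}|\ge s+k-m-1$.

An edit can be checked in polynomial time, and it preserves the class. Under (E1) the two points are adjacent. Under (E2), Corollary 1 and Lemma 1 connect both histories to the one in which $(q,m)$ has input 0 and receives all its messages.

**Lemma 12.** *Let $v=(q,m)\notin K(G)$, and let $G$ be clean after $\max(m,\mu)$. Then any repair of $v$ can be carried out by $O(nk)$ edits.*

*Proof.* If $m>\mu$, use (E2) with any maximum independent set of $H$. If $m=\mu$, then $q\notin C$, and we use (E2) with a maximum independent set that omits $q$.

Let $m<\mu$, and put $Z=\{z:(z,\mu-1)\notin K(G)\}$. Then $Z\cap C=\emptyset$, and all messages of round $\mu$ from $Z$ to $C$ are lost. Every member of $\mathrm{Ind}(G)$ meets $C$, and therefore avoids $Z$. In particular, the maximum independent sets of $H$ stay independent when further messages sent by $Z$ are lost.

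For $m'=\mu,\dots,k$ in this order, and for each $r\notin Z$, drop the messages from $Z$ to $(r,m')$. If $m'=\mu$ and $r\in C$, there is nothing to do. Every other step is an edit of type (E2), with a maximum independent set chosen as in the first paragraph.

In the resulting history, a path from $v$ passes through $Z\times\{\mu-1\}$, because $v\notin K(G)$. From then on it stays among the processors of $Z$. So $v$ is hidden, and we repair it by (E1).

Finally, undo the added losses in reverse order. The repair added no conflict, so the same independent sets justify these edits. ∎

*Proof of Proposition 1.* Each step of the reduction in Section 4 satisfies the hypothesis of Lemma 12. Indeed, it treats a latest node outside $K(G)$ with a lost incoming message, and all nodes later than $\mu$ are outside $K(G)$. So polynomially many edits lead from $G$ to $\hat G$.

In $\hat G$, every lost message is addressed to $K(\hat G)$. If this set is nonempty, Lemmas 11 and 4 show that its inputs are constant on the class. By Lemma 12, the inputs outside it can be changed one at a time, and doing so leaves $K(\hat G)$ unchanged. This proves the characterization.

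If $\varphi$ is not common knowledge, these edits give a sequence of polynomial length from $G$ to a history that falsifies $\varphi$. Conversely, any such sequence shows that $\varphi$ is not common knowledge, since edits preserve the class. This sequence is the required certificate. ∎
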